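\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ord}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FP}{\mathrm{FP}\!}
\newcommand{\bS}{\mathsf S}
\newcommand{\bD}{\mathsf D}
\newcommand{\MSbar}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\DRbar}{\ensuremath{\overline{\mathrm{DR}}}}
\newenvironment{statement}{\begin{quote}\itshape}{\end{quote}}

\title{Resummation of Yukawa-enhanced squark-mixing terms in the MSSM\\ at next-to-leading order in $1/N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the terms of highest power in the squark mixing parameters $x_q$ in the threshold corrections between the MSSM and the SM. The established $x_q$ resummation sums powers of $g_3^2x_q$ at fixed order in the Yukawa couplings, but does not reach the powers of $y_q^2x_q^2$. We sum both kinds of powers in the quartic Higgs coupling and the Yukawa couplings, to all loop orders and through next-to-leading order in $1/N_c$. For arbitrary masses the results are one-dimensional integrals of one-loop functions. For degenerate stops we obtain closed-form coefficients through four loops and the large-order behaviour. The latter proves that no reparametrization of a fixed-order matching can generate these terms.
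\end{abstract}

\section{Introduction}

Precise predictions of the Higgs boson mass in the minimal supersymmetric standard model (MSSM) with heavy superpartners rest on matching to the standard model (SM) at a scale $M_S$, see ref.~\cite{review} for a review. For stops of a few TeV the observed mass calls for a large mixing parameter $x_t=X_t/M_S$. The threshold corrections then contain high powers of a number well above one.

Enhancements of this kind were first resummed for $\tan\beta$ in the bottom Yukawa coupling \cite{Carena}. Kwasnitza, St\"ockinger and Voigt \cite{KSV} and Kwasnitza and St\"ockinger \cite{KS} extended the idea to $x_q$ and to the quartic Higgs coupling. They showed that, in terms of MSSM couplings, every power of $x_q$ needs a Yukawa coupling. Rewriting a fixed-order result in SM couplings then produces complete towers in $\hat g_3^2x_q$. This resummation is the one used in recent Higgs mass calculations \cite{KSVW}.

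A Yukawa loop, however, can supply a factor $y_q^2x_q^2$. The highest power of $x_q$ at each loop order therefore comes from pure Yukawa terms, and ref.~\cite{KS} lists these as the terms its method cannot resum. They are known at two loops \cite{PV,BPS}, as are the mixed QCD--Yukawa corrections to the top Yukawa coupling \cite{MZ}. Two-loop corrections of order $N_c^2$ were studied in ref.~\cite{BMW}.

Here we resum these terms, together with the QCD-enhanced ones, in an expansion in the number of colours $N\equiv N_c$. The leading order is an elementary Dyson sum. Our subject is the next order, which contains new irreducible diagrams at every loop order. The $1/N$ technique is standard \cite{CJP,Root} and has been applied to the Higgs and top sectors of the SM \cite{BGB,BvdB}. We have not found a previous application at this order to the MSSM matching.

As a preview, the highest-power terms in the SM quartic coupling $\hat\lambda$ have the form
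\begin{equation}
\hat y_t^{2n+4}\,\hat g_3^{2l}\,x_t^{2n+4+l},\qquad n,l\geq0 .
\label{eq:family}
\end{equation}
\begin{itemize}
\item Ref.~\cite{KS} resums $n=0$ and $n=1$, for all $l$.
\item We obtain the coefficients of $N^{n+1}$ and $N^n$ for all $n$ and $l$, see eq.~\eqref{eq:master}. For $n\geq1$ the first vanishes, so the second is the dominant colour structure. For $n\leq1$ the result is complete.
\item For $l=0$ the new coefficients behave as $6^{-n}\ln n$. Their sum converges for every real value of the MSSM coupling and is not an algebraic function.
\end{itemize}

In section~\ref{sec:constraints} we reduce the highest-power terms to a scalar theory. In section~\ref{sec:nlo} we solve this theory through next-to-leading order in $1/N$ and compare with two-loop results. Section~\ref{sec:rep} contains the resummation formulas, their applications and their limits. The integrals are evaluated in the appendix.

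\section{Constraints on the highest-power terms in $\Delta\lambda$ and $\Delta y$}
\label{sec:constraints}

We consider the real MSSM with $g_1=g_2=0$ and with Yukawa couplings $y_t,y_b$. As in ref.~\cite{KS}, MSSM parameters are \DRbar{} renormalized, and SM parameters carry a hat and are \MSbar{} renormalized, both at the scale $Q$. The SM potential contains $\frac12\hat\lambda|\hat H|^4$. We write $f_t=s_\beta$, $f_b=c_\beta$ and $\kappa=1/(4\pi)^2$, and we treat the Casimir invariant $C_F$ as independent of $N$. The symbol $\int_k$ denotes a Euclidean loop integral in $d=4-2\epsilon$ dimensions with \MSbar{} normalization.

The matching is done in the unbroken phase. We define the light doublet $H$, the heavy doublet $H'$, the angle $\beta$ and the mass $m_A$ by one condition: at zero momentum the Higgs two-point function is
\begin{equation}
\mathsf m_H^2=\operatorname{diag}(0,m_A^2)
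\label{eq:tuning}
\end{equation}
in the basis $(H,H')$. The trilinear couplings are
\begin{equation}
T_t=y_ts_\beta X_t,\quad T_t'=y_tc_\beta Y_t,\quad T_b=y_bc_\beta X_b,\quad T_b'=-y_bs_\beta Y_b,
\end{equation}
with $X_t=A_t-\mu\cot\beta$, $Y_t=A_t+\mu\tan\beta$, and $\tan\beta\leftrightarrow\cot\beta$ for the bottom sector. We keep $X_q$ and $Y_q$ as separate labels of the vertices and count each as one power of $x_q$. The highest powers of $A_q$ at fixed $\mu$ and $\beta$ follow by setting $Y_q=X_q$.

Let $\varphi_i$ be the eight real components of $H$ and $H'$, and let $\tilde q=(\tilde t_L,\tilde b_L,\tilde t_R,\tilde b_R)$. Retaining only the trilinear interaction gives the Euclidean scalar theory
\begin{align}
\mathcal L_3&=\tfrac12(\partial\varphi)^2+\tfrac12\varphi^T\mu_0^2\,\varphi+\partial\tilde q^\dagger\partial\tilde q+\tilde q^\dagger(\mathsf m^2+\varphi_it_i)\,\tilde q,
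\label{eq:L3}\\
\tilde q^\dagger\varphi_it_i\,\tilde q&=\tilde t_R^\dagger(\phi_t^0\tilde t_L-\phi_t^+\tilde b_L)+\tilde b_R^\dagger(\phi_b^{0*}\tilde b_L+\phi_b^{+*}\tilde t_L)+\text{h.c.},\qquad \phi_q=T_qH+T_q'H'. \nonumber
\end{align}
Here $\mathsf m^2$ is the diagonal matrix of soft squark masses, and $\mu_0^2$ is fixed by eq.~\eqref{eq:tuning}.

\subsection{Constraints}

We assign the \emph{weight} $1$ to $y_q$ and $g_3^2$, and the weight $-1$ to $x_q$. The terms in eq.~\eqref{eq:family} have weight zero. The sign $\doteq$ denotes equality of the terms of lowest weight.

\begin{statement}
i) To all orders and for any $N$, every term in $\hat\lambda$ has weight at least $0$, and every term in $\hat y_q$ has weight at least $1$. The terms of lowest weight are
\begin{equation}
\hat\lambda\doteq\frac{\lambda_H}{Z^2},\qquad
\hat y_q\doteq\frac1{\sqrt Z}\bigg[y_qf_q+2g_3^2C_FM_3\int_k\frac{P_q(k)}{k^2+M_3^2}\bigg],\qquad \hat g_3\doteq g_3 .
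\label{eq:red}
\end{equation}
Here $\frac12\lambda_H|H|^4$ and $Z|\partial H|^2$ are the terms of the low-energy effective Lagrangian of $\mathcal L_3$, renormalized as in the \MSbar{} scheme of pure $|H|^4$ theory. The function $|H|P_q(k)$ is the part of the full $\tilde q_L\tilde q_R^\dagger$ propagator of $\mathcal L_3$ that is linear in a constant background $H$.
\end{statement}

\subsection{Proof}

We refine the vertex counting of ref.~\cite{KS}. After expansion in the external momenta all SM loops are scaleless. The bare SM couplings are then given by the MSSM Green functions that are irreducible in the light lines, divided by the wave function factors \cite{CKS,MZ}. The $\epsilon$-scalars are decoupled with the superpartners and count as gluons.

\begin{enumerate}
\item \emph{Vertices.} No propagator depends on $x_q$. Trilinear squark--Higgs vertices have weight $0$. Vertices with one factor $g_3$ have weight $\frac12$, and all others have weight at least $1$. Counterterms, including those that enforce eq.~\eqref{eq:tuning}, inherit the weight of the subdiagrams they subtract. Hence no diagram has negative weight, and the diagrams of weight zero are those of $\mathcal L_3$. This fixes the Higgs two- and four-point functions.

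\item \emph{Quarks and gluons.} Loop corrections to their two-point functions have weight at least $1$. Those to the quark--gluon vertex have weight at least $\frac32$. They drop out of eq.~\eqref{eq:red}.

\item \emph{Yukawa vertex.} Consider the fermion line that runs through the diagram. If it has a single vertex, this is a Yukawa vertex of weight $1$. Apart from the tree graph, the diagram then contains an $H'$ line that turns into $H$ at zero momentum, and the sum of such diagrams vanishes by eq.~\eqref{eq:tuning}.

Otherwise the line has at least two vertices, and the weight is again at least $1$. Equality requires exactly two vertices of order $g_3$, with all remaining vertices trilinear. If the two are gluon vertices, the gluon connects them and the external Higgs line cannot be attached. They are therefore quark--squark--gluino vertices, joined by a free gluino line and a full squark propagator of $\mathcal L_3$. The chirality flip selects $M_3$, and the colour factor is $C_F$ because Higgs lines carry no colour. This is the integral in eq.~\eqref{eq:red}, with the sign convention for $M_3$ of ref.~\cite{KS}.

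\item \emph{SM counterterms.} They are polynomials in $\hat\lambda$, $\hat y_q^2$ and $\hat g_3^2$, so solving the bare relations order by order preserves the bounds. At lowest weight only the counterterms of pure $|H|^4$ theory survive. They affect $\hat y_q$ only through the normalization of the Higgs field.
\end{enumerate}
This proves statement i).

\subsection{Comments}

\begin{itemize}
\item The bounds apply equally in MSSM and in SM parameters, because eq.~\eqref{eq:red} preserves the weight. Ref.~\cite{KS} bounds the power of $x_q$. What we need in addition is the identification of all terms of lowest weight.
\item These are the terms that survive for $x_q\to\infty$ at fixed $y_qx_q$ and $g_3^2x_q$.
\item Cubic scalar models such as $\mathcal L_3$ have been used for squark bound states \cite{GK} and for external-leg corrections \cite{BBW}. A diagram with $n_e$ external lines and $n_v$ vertices has degree of divergence $4-n_e-n_v$, and tadpoles vanish by symmetry. Only one-loop masses need renormalization. The squark counterterm is $\delta\mathsf m^2=\kappa\,t_it_i/\epsilon$.
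\end{itemize}

\section{All-order results at next-to-leading order in $1/N_c$}
\label{sec:nlo}

Take the background along the neutral CP-even component $h$ of $H$, so that $\varphi_it_i=|H|\,\mathsf t$ with $\mathsf t=\sqrt2\,t_h$. Let $\bS^H_k=(k^2+\mathsf m^2+|H|\mathsf t)^{-1}$, and let $\bS_k$ be its value at $H=0$. With $s=p^2$ we define the one-loop functions
\begin{align}
-N\int_k\tr\big[t_i\bS^H_kt_j\bS^H_{k+p}\big]&=\big[\Pi_0(s)+|H|^2\Pi_2(s)+|H|^4\Pi_4(s)+\dots\big]_{ij},\\
\bD(s)&=\big[s+\mathsf m_H^2+\Pi_0(s)-\Pi_0(0)\big]^{-1}.
\end{align}
Odd powers of $H$ are absent, since each $t_i$ connects left- and right-handed squarks.

For a function that behaves as $j(s)\simeq j_0/s$ at zero and as $j_\infty/s$ at infinity we define the finite part
\begin{equation}
\FP\int ds\,j(s)=\lim_{\substack{s_1\to0\\ s_2\to\infty}}\bigg[\int_{s_1}^{s_2}ds\,j(s)-j_\infty\ln\frac{s_2}{\mathrm eQ^2}-j_0\ln\frac{\mathrm eQ^2}{s_1}\bigg],
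\label{eq:FP}
\end{equation}
where $\mathrm e$ is Euler's number. The symbol $\FP\int_p$ stands for $\kappa\,\FP\int s\,ds$, applied to the average over the direction of $p$.

\begin{statement}
ii) For arbitrary squark and heavy Higgs masses and to all orders in $NT_q^2$ and $NT_q'^2$,
\begin{align}
\lambda_H&=-\frac N2\int_k\tr(\bS_k\mathsf t)^4+\FP\int_p\tr\Big[\bD\Pi_4-\tfrac12(\bD\Pi_2)^2\Big],\label{eq:lamH}\\
Z&=1+\frac{\partial}{\partial p'^2}\bigg\{\Pi_{0,hh}(p'^2)-N\,\FP\int_p\bD_{ij}\int_k\tr\Big[2\,t_h\bS_kt_i\bS_{k+p}t_j\bS_kt_h\bS_{k+p'}\nonumber\\
&\hspace{4.6cm}+t_h\bS_kt_i\bS_{k+p}t_h\bS_{k+p+p'}t_j\bS_{k+p'}\Big]\bigg\}_{p'=0},\label{eq:Z}\\
P_q(k)&=\frac{\partial}{\partial|H|}\bigg[\bS^H_k+\FP\int_p\bD_{ij}\,\bS^H_kt_i\bS^H_{k+p}t_j\bS^H_k\bigg]_{q_Lq_R,\;H=0},\label{eq:P}
\end{align}
up to relative corrections of order $1/N^2$. All integrals are four-dimensional.
\end{statement}

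With eq.~\eqref{eq:red}, this gives the two highest colour coefficients of the terms $(y_tx_t)^{n_t}(y_bx_b)^{n_b}$ at every loop order.

\subsection{Proof}

\paragraph{Colour expansion.}
The squarks appear quadratically in $\mathcal L_3$. Integrating them out gives
\begin{equation}
S[\varphi]=\tfrac12\int\varphi^T(-\partial^2+\mu_0^2)\varphi+N\operatorname{Tr}\ln\big(-\partial^2+\mathsf m^2+\delta\mathsf m^2+\varphi_it_i\big).
\end{equation}
Rescale $\varphi$ by $\sqrt N$ and keep $\sqrt N\,t_i$ fixed. Apart from counterterms, $S$ is then $N$ times a functional that does not depend on $N$. The $1/N$ expansion is thus the loop expansion of $S$, and the effective action is $S+\frac12\operatorname{Tr}\ln S''$ to the required order. The counterterm $\delta\mathsf m^2$ is of relative order $1/N$. The $1/N$ correction to $\mu_0^2$ affects only the mass term at this order.

In a constant background, eq.~\eqref{eq:tuning} gives $S''=\bD^{-1}+|H|^2\Pi_2+|H|^4\Pi_4+\dots$. Expanding the logarithm to order $|H|^4$ yields eq.~\eqref{eq:lamH}. Tree-level exchange of $H'$ contributes only at orders $|H|^6$ and $p^4|H|^2$, again by eq.~\eqref{eq:tuning}.

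The cubic vertex of $S$ vanishes at $\varphi=0$. The only correction to the two-point function is therefore one half of $\bD_{ij}$ contracted with the quartic vertex. Of its six cyclic orderings, four have $i$ and $j$ adjacent and two do not. This yields eq.~\eqref{eq:Z}.

The squark propagator is the average of $(-\partial^2+\mathsf m^2+\varphi_it_i)^{-1}$ over $\varphi$. Expansion to second order in the fluctuations yields eq.~\eqref{eq:P}. The background dependence of $\bD$ starts at order $|H|^2$ and the $H'$ tadpole at order $|H|^3$, so neither contributes.

It remains to show that renormalization produces exactly the prescription~\eqref{eq:FP}. We use
\begin{equation}
\int_p\frac{\Theta(s-s_0)}{s^2}=-\int_p\frac{\Theta(s_0-s)}{s^2}=\kappa\Big[\frac1\epsilon+\ln\frac{\mathrm eQ^2}{s_0}\Big]+\ord(\epsilon).
\label{eq:poles}
\end{equation}

\paragraph{Ultraviolet end.}
At large $s$ each $p$-integrand equals $c(\epsilon)/s^2$ plus an integrable remainder. The leading term arises when $p$ flows through one Higgs line and one squark line, where $\bD_{ij}t_i\bS_{k+p}t_j\to t_it_i/s^2$. Every other routing involves a further hard propagator. Hence $-c(\epsilon)$ is the first variation of the $d$-dimensional leading-order expression under $\mathsf m^2\to\mathsf m^2+t_it_i$.

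The counterterm $\delta\mathsf m^2$ thus adds $-\kappa c(\epsilon)/\epsilon$, with the same function $c(\epsilon)$. By eq.~\eqref{eq:poles} the sum is $\kappa c(0)\ln(\mathrm eQ^2/s_0)$, which is the ultraviolet part of eq.~\eqref{eq:FP}.

\paragraph{Infrared end.}
For $s\to0$ the light block of $\bD$ is $1/(Zs)$ and the other entries are finite. Only $(\bD\Pi_2)^2$ is infrared divergent. The light block of $|H|^2\Pi_2(0)$ is the Hessian of the leading-order potential $\frac12\lambda_H|H|^4$, with eigenvalues $\lambda_H|H|^2(3,1,1,1)$. The integrand therefore behaves as $-6\lambda_H^2/(Zs)^2$.

By eq.~\eqref{eq:poles} this contributes the pole $6\kappa(\lambda_H/Z^2)^2/\epsilon$ to the bare SM coupling. It equals the SM counterterm $6\kappa\hat\lambda^2/\epsilon$, including the $\ord(\epsilon)$ part of the leading-order matching relation. What remains is the infrared part of eq.~\eqref{eq:FP}.

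With both ends subtracted the integrals converge, and we can set $\epsilon=0$. This proves statement ii).

\subsection{Explicit result for degenerate stops}

From now on $y_b=0$, and the soft stop masses and $M_3$ equal $M_S$, which we use as the unit of mass. We abbreviate $T=T_t$, $L=\ln(Q^2/M_S^2)$ and
\begin{equation}
u_0=\kappa NT^2,\quad \theta=\frac{T_t'^2}{T_t^2},\quad \nu=z(1-z),\quad \Omega=1+\nu s,\quad b(s)=\int_0^1dz\,\ln\Omega .
\end{equation}
The squarks couple only to $\phi_t$. Its dressed propagator is $\Delta/(\kappa N)$, where
\begin{equation}
\frac1{\Delta(s)}=\frac1{u_0}\Big[\frac1s+\frac{\theta}{s+m_A^2}\Big]^{-1}+b(s).
\label{eq:Delta}
\end{equation}

In the background the stops have squared masses $1\pm T|H|$, and the sbottom has squared mass $1$. The real part of $\phi_t^0$ couples diagonally to the stop mass eigenstates, and its imaginary part off-diagonally. The field $\phi_t^+$ connects each stop to the sbottom. Up to a common constant, the self-energies of the four real components are therefore
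\begin{equation}
\frac{\kappa N}2\int_0^1dz\,\ln\big(\Omega^2-c_a^2T^2|H|^2\big),\qquad c_a=(1,\;2z-1,\;z,\;z).
\end{equation}
Their expansion in $|H|^2$ defines the kernels
\begin{equation}
F=\sum_a\Big(\frac12\int_0^1dz\,\frac{c_a^2}{\Omega^2}\Big)^2,\qquad
G=\frac14\sum_a\int_0^1dz\,\frac{c_a^4}{\Omega^4}=\frac34\int_0^1dz\,\frac{1-4\nu+6\nu^2}{\Omega^4}.
\end{equation}

The vertex corrections in eqs.~\eqref{eq:Z} and \eqref{eq:P} would require a propagator $\langle\phi_t\phi_t\rangle$, which vanishes. Only self-energy insertions remain, with multiplicity one on $\tilde t_L$ and two on $\tilde t_R$. After averaging over directions, $\partial/\partial p'^2$ turns $\bS_{k+p'}$ into $-(k^2+1)^{-3}$. We then need
\begin{equation}
\int_k\frac1{(k^2+1)^{m+1}((k+p)^2+1)}=\frac\kappa m\int_0^1dz\,\frac{z^m}{\Omega^m}
\end{equation}
for $m=3$ and $m=4$. Denote these two $z$-integrals by $E(s)$ and $W(s)$. Statements i) and ii) become
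\begin{align}
\hat\lambda&\doteq-\frac{\kappa T^4}{Z^2}\Big[\frac N6+\Phi\Big], &\Phi&=\FP\int s\,ds\,\big[G\Delta+\tfrac12F\Delta^2\big],\label{eq:Phi}\\
\hat y_t&\doteq\frac{y_ts_\beta}{\sqrt Z}\Big[1-\gamma\Big(1+\frac\alpha N\Big)\Big], &\alpha&=2\,\FP\int s\,ds\,E\Delta,\label{eq:alpha}\\
Z&=1+u_0\Big[\frac16+\frac\omega N\Big], &\omega&=\frac34\,\FP\int s\,ds\,W\Delta,\label{eq:omega}
\end{align}
with $\gamma=\kappa C_F\hat g_3^2x_t$.

\subsection{Explicit check at two loops}

Set $m_A=1$ and expand $\Delta$ to first order in $u_0$. The integrals in the appendix give
\begin{align}
\hat\lambda&\supset\kappa^2T^6\Big[\frac{N^2}{18}-\frac N2(1+L)-N\theta\Big(\frac{19}{12}+8K+\frac L2\Big)\Big],\\
\hat y_t&\supset-\kappa^2C_Fg_3^2T^3\Big[\frac12+L-\frac N{12}+\theta\Big(\frac43+8K+L\Big)\Big],
\end{align}
where $K=-\mathrm{Cl}_2(\pi/3)/(3\sqrt3)$. For $N=3$, $C_F=\frac43$ and $\theta=\cot^2\beta$, the first coefficient at $L=0$ is $-1-\frac14(19+96K)\cot^2\beta$. The second is $-\frac13(1+4L)-\frac49(4+3L-18S_2)\cot^2\beta$, with $S_2=-\frac43K$.

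Both agree with the results of the full two-loop calculations \cite{PV,KSV,MZ}, as quoted in section~4.2 of ref.~\cite{KS}. This tests $G$, $E$ and the ultraviolet subtraction.

\section{Reparametrization in terms of SM couplings}
\label{sec:rep}

\subsection{What can be resummed}

We regard $\Phi$, $\alpha$ and $\omega$ as functions of $u=u_0/Z$. Inside the integrals it suffices to use the leading-order relation $1/u_0=1/u-1/6$.

\begin{statement}
iii) Let $U=\kappa N\hat y_t^2x_t^2/(1-\gamma)^2$ and $\chi=\gamma\,\alpha(U)/(1-\gamma)$. To all orders in $U$ and $\gamma$,
\begin{align}
\hat\lambda&\doteq-\frac{\kappa\,\hat y_t^4x_t^4}{(1-\gamma)^4}\bigg[\frac N6+\Phi(U)+\frac23\chi+\ord\Big(\frac1N\Big)\bigg],\label{eq:master}\\
y_ts_\beta&\doteq\frac{\hat y_t}{(1-\gamma)\sqrt{1-U/6}}\bigg[1+\frac{\chi+\frac12U\omega(U)}{N(1-U/6)}+\ord\Big(\frac1{N^2}\Big)\bigg].\label{eq:masterY}
\end{align}
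\end{statement}

To prove this, square eq.~\eqref{eq:alpha}. This gives $\kappa N\hat y_t^2x_t^2=u\,[1-\gamma(1+\alpha/N)]^2$, and hence $u=U(1+2\chi/N)$ to the required order. Eq.~\eqref{eq:master} follows from eq.~\eqref{eq:Phi} with $T^4/Z^2=u^2/(\kappa N)^2$. Eq.~\eqref{eq:omega} is equivalent to $1/Z=1-u/6-u\omega/N$. Inserting this into eq.~\eqref{eq:alpha} gives eq.~\eqref{eq:masterY}.

The Higgs wave function factor cancels from the leading-colour term in eq.~\eqref{eq:master}, as observed at two loops in ref.~\cite{BPS}. The whole pure Yukawa tower beyond one loop therefore starts with $\Phi$.

Write $\Phi=\sum_{n\geq1}\Phi_nU^n$, and similarly for $\alpha$ and $\omega$. For $n\geq1$ the coefficient of the term~\eqref{eq:family} is
\begin{equation}
-\kappa^{n+l+1}C_F^{\,l}\,N^n\bigg[\binom{2n+l+3}{l}\Phi_n+\frac23\binom{2n+l+3}{l-1}\alpha_n\bigg]+\ord(N^{n-1}),
\label{eq:coef}
\end{equation}
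where the second binomial vanishes for $l=0$. For $n=1$ there is no remainder, since two-loop diagrams have no further colour structure.

\subsection{Applications}

We now take $\theta=0$. This selects the terms without $Y_t$, which give the highest powers of $A_t$ at large $\tan\beta$. Then
\begin{equation}
s\Delta=\frac{u}{1-u\rho(s)},\qquad \rho=\frac16-\sigma,\qquad \sigma=\frac{b(s)}s .
\label{eq:rho}
\end{equation}
We define the moments $G_n=\FP\int ds\,G\rho^n$, $E_n=\FP\int ds\,E\rho^n$ and $F_n=\FP\int ds\,F\rho^n/s$. Using $W=\frac29(G+2E)$ from the appendix, we have for all $n\geq1$
\begin{equation}
\Phi_n=G_{n-1}+\frac{n-1}2F_{n-2},\qquad\alpha_n=2E_{n-1},\qquad\omega_n=\frac16\big(G_{n-1}+2E_{n-1}\big).
\label{eq:moments}
\end{equation}

\paragraph{Coefficients through four loops.}
The moments in the appendix give
\begin{align}
\Phi_1&=\tfrac12+\tfrac L2, &\Phi_2&=\tfrac{105}{128}\zeta_3-\tfrac{743}{576}-\tfrac L{12}, &\Phi_3&=-\tfrac{3411}{4480}\zeta_3+\tfrac{5953}{6720}+\tfrac L{72},\\
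\alpha_1&=\tfrac12+L, &\alpha_2&=\tfrac{63}{64}\zeta_3-\tfrac{145}{96}+\tfrac L6, &\alpha_3&=-\tfrac{159}{560}\zeta_3+\tfrac{82}{315}+\tfrac L{36},\\
\omega_1&=\tfrac16+\tfrac L4, &\omega_2&=\tfrac{357}{1024}\zeta_3-\tfrac{2303}{4608}+\tfrac L{24}, &\omega_3&=-\tfrac{451}{3584}\zeta_3+\tfrac{19025}{145152}+\tfrac L{144}.
\end{align}
At $L=0$ one has $\Phi_2=-0.30387$ and $\Phi_3=-0.02936$.

\paragraph{Towers in $\hat g_3^2x_t$.}
For $n=l=1$ and $L=0$, eq.~\eqref{eq:coef} gives $-\frac{40}3\kappa^3\hat y_t^6\hat g_3^2x_t^7$, in agreement with ref.~\cite{KS}. The values $n=2,3$ provide two further towers in closed form for all $l$. For instance, the four-loop terms of highest colour at $L=0$ include
\begin{equation}
\hat\lambda\supset\kappa^4N^3\hat y_t^{10}x_t^{10}\Big(\frac{3411}{4480}\zeta_3-\frac{5953}{6720}\Big)+\kappa^4N^2C_F\,\hat y_t^8\hat g_3^2x_t^9\Big(\frac{1631}{144}-\frac{231}{32}\zeta_3\Big).
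\end{equation}

\paragraph{Size of the terms.}
Take $\hat y_t=0.8$, $x_t=3$, $N=3$ and $\gamma=L=0$, so that $U\simeq0.109$. The terms $\Phi_2$ and $\Phi_3$ add $7.6\times10^{-4}$ and $8\times10^{-6}$ to $\hat\lambda$. If the running to the weak scale is ignored, this corresponds to about $0.2$~GeV in the Higgs mass. By eq.~\eqref{eq:bound} below, all higher terms of $\Phi$ together contribute less than $3\times10^{-7}$.

\subsection{What cannot be resummed}

The large-order behaviour shows that the fixed-order method of ref.~\cite{KS} cannot be pushed to these terms.

\begin{statement}
iv) For $\theta=0$ and $n\to\infty$, each of $\Phi_n$, $\frac12\alpha_n$ and $2\omega_n$ equals
\begin{equation}
-3\cdot6^{-n}\big[\ln(n\ln n)+\ord(1)\big].
\label{eq:asym}
\end{equation}
The three series have radius of convergence $6$, and their sums are not algebraic functions. For $L=0$ and $n\geq3$,
\begin{equation}
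|\Phi_n|\leq3.1\,n\,6^{-n}.
\label{eq:bound}
\end{equation}
\end{statement}

\paragraph{Proof.}
The function $\sigma$ decreases strictly from $\frac16$ to $0$, with $\sigma\sim\ln s/s$ at large $s$. Hence $\xi=6\rho=1-6\sigma$ lies between $0$ and $1$. The kernel $G$ is positive and equals $1/(2s)+\ord(s^{-2})$. We have
\begin{equation}
g_n\equiv6^nG_n=G_0-\int_0^\infty ds\,G\,(1-\xi^n).
\label{eq:gn}
\end{equation}
Define $s_n$ by $6n\sigma(s_n)=1$, so that $s_n\sim6n\ln n$. The inequalities $1-\xi^n\leq6n\sigma$ and $\xi^n\leq1/(6n\sigma)$ give
\begin{equation}
\int_{s_n}^\infty ds\,G\,(1-\xi^n)=\ord\Big(\frac{n\ln s_n}{s_n}\Big),\qquad\int_0^{s_n}ds\,G\,\xi^n=\ord\Big(\frac{s_n}{n\ln s_n}\Big).
\end{equation}
Both are bounded, so $g_n=-\frac12\ln s_n+\ord(1)$. The same argument applies to $E$, which is positive and has the same asymptotic form.

For $n\geq4$ the second inequality also gives
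\begin{equation}
0\leq6^{n-2}F_{n-2}\leq\frac1{6(n-3)}\int_0^\infty ds\,\frac{F\xi}{s\sigma}.
\end{equation}
This integral converges, since $\xi=\ord(s)$ at zero and $F=\ord(s^{-2})$ at infinity. The $F$ term thus contributes $\ord(1)$ to $6^n\Phi_n$, and eq.~\eqref{eq:asym} follows from eq.~\eqref{eq:moments}.

Consequently $\Phi(U)\sim3\ln(1-U/6)/(1-U/6)$ as $U\to6^-$, and likewise for $\frac12\alpha$ and $2\omega$. An algebraic function would be asymptotic to a rational power of $1-U/6$.

Finally, eq.~\eqref{eq:gn} shows that $g_n$ is decreasing and convex in $n$. At $L=0$ the appendix gives $-1.447<g_2<0$, $g_1-g_2<0.504$ and $6F_1<0.065$. Also $0<6^nF_n\leq6F_1$ for $n\geq1$. For $n\geq3$ this implies
\begin{equation}
-1.447-0.504\,(n-3)\;\leq\;6^{n-1}\Phi_n\;\leq\;0.195\,(n-1),
\end{equation}
which proves eq.~\eqref{eq:bound}.

\paragraph{Consequences.}
\begin{itemize}
\item At any fixed loop order the highest-power matching relations are polynomial in $y_t$ and $N$. Eliminating $y_t$ at $\gamma=0$ makes $\kappa N\hat\lambda$ an algebraic series in $U$ and $1/N$. Its coefficient of $1/N$ is then algebraic in $U$, whereas the true coefficient is $-U^2\Phi(U)$. No fixed-order calculation followed by reparametrization can therefore reproduce the Yukawa tower. The same holds for $y_t$.
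\item At leading order $U=u_0/(1+u_0/6)$, which is below $6$ for every real MSSM coupling. The series in $U$ thus converge in the whole physical range, and eq.~\eqref{eq:rho} has no Landau pole there. The expansion of $Z^{-2}$ in $u_0$, in contrast, diverges for $u_0>6$. For the Yukawa tower the natural expansion parameter is the coupling $T/\sqrt Z$ of the canonically normalized Higgs field. These statements concern the series and do not address vacuum stability.
\end{itemize}

\section{Conclusions}

We have extended the resummation of squark-mixing terms from powers of $g_3^2x_q$ to joint powers of $g_3^2x_q$ and $y_q^2x_q^2$. The highest-power terms in $\hat\lambda$ and $\hat y_q$ are determined by the scalar theory~\eqref{eq:L3}. Through next-to-leading order in $1/N_c$ they are given for arbitrary masses by eqs.~\eqref{eq:lamH}--\eqref{eq:P}. For degenerate stops they take the form~\eqref{eq:master} and \eqref{eq:masterY}. These formulas reproduce the known two-loop coefficients, contain the highest-power top-sector towers of order $\hat y_t^4$ and $\hat y_t^6$ of ref.~\cite{KS}, and continue them to all powers of the Yukawa coupling.

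The result has three limits. It holds for vanishing electroweak gauge couplings, and it covers only the highest power of $x_q$ at each order. For $n\geq2$ it also omits the colour structures $N^{n-1},\dots,N$ in eq.~\eqref{eq:coef}, which we have not bounded and which need not be small at $N=3$. They correspond to higher loops of the action $S[\varphi]$ with the same dressed propagator.

\appendix
\section{Evaluation of the integrals}

\subsection{Kernels}

Let $r=1/(s+4)$ and $I_m=\int_0^1dz\,\Omega^{-m}$. Integrating $\partial_z[(2z-1)\Omega^{-m}]$ gives $mI_{m+1}=r\,[2+(4m-2)I_m]$, and $I_1=2r(b+2)$. After symmetrizing in $z\leftrightarrow1-z$, powers of $\nu$ are removed with $\nu=(\Omega-1)/s$. In terms of $\rho$ from eq.~\eqref{eq:rho},
\begin{align}
G&=\tfrac12r+\tfrac32r^2+8r^3+15r^4+\rho\Big(-\tfrac{39}4r^3+45r^4-\frac{9r^2}{4s}\Big),\\
E&=\tfrac12r+\tfrac32r^2+2r^3+6\rho r^3,\qquad W=\tfrac29(G+2E),\\
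F&=\tfrac{49}{18}r^2+\tfrac{76}9r^3+8r^4+\rho\big(-\tfrac83r^2+\tfrac{44}3r^3+48r^4\big)+\rho^2\big(8r^2-32r^3+72r^4\big).
\end{align}
The function $\rho$ obeys
\begin{equation}
s\rho'=\tfrac16(1-4r)-(1+2r)\rho,\qquad\text{or equivalently}\qquad\frac\rho s=\frac r9+\frac{r\rho}3-\frac23\rho'.
\label{eq:ode}
\end{equation}

\subsection{Moments}

Define $R_{n,m}=\FP\int ds\,\rho^nr^m$ and $\bar R_{n,m}=\FP\int ds\,\rho^nr^m/s$. With $l_2=\ln2$ and $\ell=1+L-2l_2$, we have $R_{0,1}=-4\bar R_{0,1}=\ell$, and $R_{0,m}=4^{1-m}/(m-1)$ for $m\geq2$.

Integrating $(s\rho^nr^m)'$ and $(\rho^nr^m)'$ with eq.~\eqref{eq:ode} gives, for $n,m\geq1$,
\begin{align}
6^{-n}\delta_{m1}&=(1-m-n)R_{n,m}+(4m-2n)R_{n,m+1}+\frac n6\big(R_{n-1,m}-4R_{n-1,m+1}\big),\label{eq:rec}\\
\bar R_{n,m}&=\frac19R_{n-1,m+1}+\frac{n-2m}{3n}R_{n,m+1}.
\end{align}
Partial fractions give $4\bar R_{n,m}=\bar R_{n,m-1}-R_{n,m}$ for $n\geq0$ and $m\geq2$.

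One starting value is needed for each $n$. Substitute $s=4\tau^2/(1-\tau^2)$ and set $\eta=\operatorname{artanh}\tau-\tau$. Then $\sigma=\eta(1-\tau^2)/(2\tau^3)$ and $r^2ds=\tau\,d\tau/2$. Integration by parts with $\eta'=\tau^2/(1-\tau^2)$ gives
\begin{align}
\int_0^\infty ds\,\sigma r&=\int_0^1d\tau\,\frac\eta{\tau^2}=1-l_2,\\
\int_0^\infty ds\,\sigma^2r^2&=\frac18\int_0^1d\tau\,\eta^2\Big(\frac1{\tau^5}-\frac2{\tau^3}+\frac1\tau\Big)=\frac7{64}\zeta_3-\frac{l_2}2+\frac7{32},\\
\int_0^\infty ds\,\sigma^3r&=\frac1{140}\int_0^1d\tau\,\eta^2\Big(\frac{15}{\tau^5}-\frac{27}{\tau^3}+\frac8\tau+\frac{8\tau}{1+\tau}\Big)=\frac{\zeta_3}{35}-\frac{l_2}4+\frac{239}{1680}.
\end{align}
Here the integrals of $\eta^2$ against $\tau^{-5}$, $\tau^{-3}$, $\tau^{-1}$ and $\tau/(1+\tau)$ are, respectively,
\begin{equation}
\tfrac14,\qquad l_2-\tfrac12,\qquad\tfrac78\zeta_3-2l_2+\tfrac12,\qquad-\tfrac38\zeta_3+l_2-\tfrac16 .
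\end{equation}
Eq.~\eqref{eq:rec} then yields table~\ref{tab:R}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}
\toprule
$m$&$R_{1,m}$&$R_{2,m}$&$R_{3,m}$\\
\midrule
1&$\frac\ell6+l_2-1$&$\frac\ell{36}-\frac16l_2+\frac1{24}$&$\frac\ell{216}-\frac1{35}\zeta_3+\frac1{12}l_2-\frac4{105}$\\
2&$\frac12l_2-\frac13$&$\frac7{64}\zeta_3-\frac13l_2+\frac{29}{288}$&$-\frac{149}{2240}\zeta_3+\frac16l_2-\frac{67}{1890}$\\
3&$\frac16l_2-\frac{11}{96}$&$\frac{21}{256}\zeta_3-\frac{17}{72}l_2+\frac{25}{384}$&$-\frac{351}{4480}\zeta_3+\frac{13}{72}l_2-\frac{1873}{60480}$\\
4&$\frac1{20}l_2-\frac{199}{5760}$&$\frac{21}{512}\zeta_3-\frac7{60}l_2+\frac{1091}{34560}$&$-\frac{419}{7168}\zeta_3+\frac{21}{160}l_2-\frac{30061}{1451520}$\\
\bottomrule
\end{tabular}
\caption{The basic integrals needed through four loops.}
\label{tab:R}
\end{table}

Inserting these values into the kernels, all terms with $\ln2$ cancel, and
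\begin{align}
G_0&=\tfrac12+\tfrac L2,&G_1&=\tfrac{567}{512}\zeta_3-\tfrac{381}{256}+\tfrac L{12},&G_2&=-\tfrac{603}{1280}\zeta_3+\tfrac{9091}{17280}+\tfrac L{72},\\
E_0&=\tfrac14+\tfrac L2,&E_1&=\tfrac{63}{128}\zeta_3-\tfrac{145}{192}+\tfrac L{12},&E_2&=-\tfrac{159}{1120}\zeta_3+\tfrac{41}{315}+\tfrac L{72},
\end{align}
\begin{equation}
F_0=-\tfrac{147}{256}\zeta_3+\tfrac{457}{1152}-\tfrac L3,\qquad F_1=-\tfrac{2601}{8960}\zeta_3+\tfrac{43517}{120960}.
\end{equation}

\subsection{Heavy Higgs terms at two loops}

We integrate over $s$ first, using
\begin{equation}
\int_0^\infty\frac{ds}{(1+s)\,\Omega^m}=-\frac{\ln\nu}{(1-\nu)^m}-\sum_{j=1}^{m-1}\frac1{j\,(1-\nu)^{m-j}}.
\end{equation}
Integration by parts with the primitives $(2z-1)[(1-\nu)^{-j}-1]$ reduces the logarithmic terms to $\int_0^1dz\,\ln\nu/(1-\nu)=12K$. The terms with $\pi/\sqrt3$ cancel, leaving
\begin{equation}
\int_0^\infty ds\,\frac G{1+s}=-8K-\frac{13}{12},\qquad\int_0^\infty ds\,\frac E{1+s}=-4K-\frac5{12}.
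\end{equation}

\end{document}
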